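\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\allowdisplaybreaks

\begin{document}
\title{\bf Charged Decoupled Spheres with a True Exterior in $f(G,T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove the existence of complete charged anisotropic
stars in the model $f(G,T)=\alpha G^2+\beta T$. Such stars are usually
matched to the Reissner-Nordstr\"{o}m metric, which does not solve the
field equations for $\alpha\neq0$. We first construct the
asymptotically flat electrovacuum exterior for every positive mass and
every charge. It is unique for $\alpha>0$, whereas for $\alpha<0$ it
carries one additional, rapidly decaying hair. We then show that every
decoupled interior obeying a few explicit inequalities can be joined
smoothly to this exterior through an arbitrarily thin crust, for small
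$\alpha$ of either sign. Finally, we verify these inequalities for two
minimal geometric deformations of the Krori-Barua solution. Both give
stars that solve the full field equations from the center to infinity
and satisfy the energy conditions, the causality condition and the
cracking criterion at every interior point.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe has prompted many extensions
of general relativity (GR), and compact stars provide a natural place
to test them. Nojiri and Odintsov \cite{NO} added a function of the
Gauss-Bonnet invariant $G$ to the Einstein-Hilbert action. Sharif and
Ikram \cite{SI} allowed this function to depend also on the trace $T$
of the energy-momentum tensor, which defines $f(G,T)$ gravity.

Electric charge and pressure anisotropy both change the equilibrium of
a dense body. Krori and Barua \cite{KB} found a regular charged sphere
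with simple metric potentials. Herrera and Santos \cite{HS} reviewed
the sources and effects of anisotropy. Ovalle and his collaborators
\cite{O} generated anisotropic solutions from isotropic ones by minimal
geometric deformation (MGD), closing the system with constraints that
mimic the pressure or the density. Sharif and Sadiq \cite{SS} applied
this method to the Krori-Barua sphere.

Sharif and Hassan \cite{SH} carried the construction over to
$f(G,T)=G^2+\beta T$. They obtained two interiors, matched them to the
Reissner-Nordstr\"{o}m (RN) metric and examined them graphically. Their
second solution violates the causality condition near the core for part
of the parameter range. The same authors later studied the extended
deformation \cite{SH2}.

A complete star also needs an exterior that solves the same field
equations. Davis \cite{D} computed the leading perturbative correction
to the Schwarzschild field in power-law $f(G)$ gravity. Minamitsuji et
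al. \cite{MTT,MT} obtained series expansions for uncharged black holes
and neutron stars and found a ghost in the exterior. Junction
conditions were studied in \cite{J}. Nashed \cite{N} recently stressed
that a consistent matching in the quadratic theory requires a
separately constructed vacuum exterior, and left this construction
open. The difficulty is that the coefficient of the highest derivative
tends to zero both at infinity and as $\alpha\to0$. A formal series
therefore establishes neither existence nor uniqueness. To our
knowledge, no existence theorem has been given for the exterior or for
a complete star.

This paper supplies both theorems and completes the two deformations of
\cite{SH} to global solutions. It is arranged as follows. Section
\textbf{2} gives the field equations. In section \textbf{3}, we
construct and classify the exteriors. Section \textbf{4} joins a
general decoupled interior to them. Two explicit interiors are
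presented in section \textbf{5}, and their physical properties are
proved in section \textbf{6}. The last section collects the results and
their limitations.

\section{$f(G,T)$ Formalism}

We use the action and the matter content of \cite{SH},
\begin{equation}
\mathbb{A}=\int\sqrt{-g}\,d^4x\bigg[\frac{\mathcal{R}+\alpha G^2+\beta T}{16\pi}
+\pounds_m+\pounds_E+\xi\pounds_\omega\bigg],
\end{equation}
where $\mathcal{R}$ is the Ricci scalar. Here $\pounds_m=P$ describes a
perfect fluid with density $\mu$, pressure $P$ and trace $T$, and
$\pounds_E$ is the Maxwell Lagrangian. The last term, with decoupling
parameter $\xi\neq0$, gives an extra source $\omega^i_k$ on which no
equation of state is imposed. The physical variables are
\begin{equation}\label{phys}
\tilde\mu=\mu-\xi\omega^0_0,\qquad \tilde P_r=P+\xi\omega^1_1,\qquad
\tilde P_t=P+\xi\omega^2_2 .
\end{equation}
With $\gamma=\beta/16\pi$, the term $\beta T$ makes them enter the
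field equations through
\begin{equation}\label{eff}
D=\tilde\mu+\gamma(3\mu-P),\qquad \Pi_{r,t}=\tilde P_{r,t}-W,\qquad
W=\gamma(\mu-3P).
\end{equation}

We take the line element
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{h}+r^2(d\theta^2+\sin^2\theta\,d\Phi^2),
\end{equation}
and write $u=\sqrt h$, $a=N'/N$ and $\psi=2\alpha G$, where a prime
denotes $d/dr$. The Gauss-Bonnet invariant is
\begin{equation}\label{G}
G=-\frac{8u}{r^2N}\big[(1-h)uN'\big]'.
\end{equation}
Replacing $\alpha G^2$ by $\psi G-\psi^2/4\alpha$, as in \cite{D},
reduces the geometric Lagrangian to a multiple of
\[
\frac Nu\Big[2(1-h-rh')-\frac{r^2\psi^2}{4\alpha}\Big]+8(1-h)uN'\psi'.
\]
Let $s(r)$ be the enclosed charge. Variation of $N$ and $h$ gives
\begin{align}\label{tt}
8\pi r^2D+\frac{s^2}{r^2}&=1-h-rh'-4u\big[(1-h)u\psi'\big]'-\frac{\alpha}{2}r^2G^2,\\
\label{rr}
8\pi r^2\Pi_r-\frac{s^2}{r^2}&=h-1+2ah\big[r+2(1-3h)\psi'\big]+\frac{\alpha}{2}r^2G^2 .
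\end{align}
The geometric side of the field equations is divergence-free. Hence the
remaining, angular, equation is equivalent to
\begin{equation}\label{tov}
\Pi_t=\Pi_r+\frac r2\Big[\Pi_r'+(D+\Pi_r)a-\frac{ss'}{4\pi r^4}\Big].
\end{equation}

In electrovacuum, $D=\Pi_r=\Pi_t=0$ and $s=Q$. Let us insert
$N^2=h=h_{RN}=1-2M/r+Q^2/r^2$ with $M>0$. Then
$G=48M^2/r^6+O(r^{-7})$, and Eq.\eqref{rr} fails by a rational function
of $r$ with leading term $4608\,\alpha M^3/r^9$. Thus, for
$\alpha\neq0$, the RN metric is not a solution on any interval of $r$.

\section{Exterior Solutions}

For use in the next section, we allow matter in a bounded region. Let
$D,\Pi_r,s$ be given smooth functions on $r\geq r_*$, with $D=\Pi_r=0$
and $s=Q$ for large $r$. Let $(h_0,a_0)$ solve
Eqs.\eqref{tt}-\eqref{rr} for $\alpha=0$ and be the RN solution of mass
$M>0$ for large $r$. We assume
\begin{equation}\label{hyp}
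0<h_0<1,\qquad a_0>0\qquad\text{for } r\geq r_* .
\end{equation}
In pure electrovacuum, this holds for every $M>0$ and $Q$ once $r_*$ is
large enough.

\subsection{Reduced System}

We introduce the dimensionless quantities
\begin{gather*}
x=\frac Mr,\quad \lambda=\frac{\alpha M^2}{r^8},\quad
B=\frac{1-h}{x},\quad z=\frac{u\psi'}{r},\quad p=\frac{rBua}{x},\quad
\Gamma=\frac{r^6G}{M^2},\\
w=\lambda\Gamma^2,\quad k_1=\frac{8\pi r^2D+s^2/r^2}{x^2},\quad
k_2=\frac{8\pi r^2\Pi_r-s^2/r^2}{x}.
\end{gather*}
Near $x=0$ we have $k_1=Q^2/M^2$ and $k_2=-Q^2x/M^2$, so both are
smooth on $0\leq x\leq M/r_*$. A dot denotes $d/d\ell$, where
$\ell=\ln(r/r_0)$ and $r_0\geq r_*$.

The key step is to absorb $\psi''$ into a new mass function $v$,
defined by $U=u+2xBz$ and $U^2=1-xv$. Equation \eqref{tt} then reads
\[
2u(U+\dot U)=2-xB-x^2(k_1+w/2).
\]
Using $x(\dot v-v)=-2U\dot U$, we obtain the system
\begin{align}\label{e1}
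v&=B(1-4uz-4xBz^2),\\\label{e2}
p&=\frac{B(B+k_2-xw/2)}{2[u+2(1-3h)z]},\\\label{e3}
\dot v&=xF,\qquad F=\frac{U(k_1+w/2-4B^2z^2)-2Bvz}{u},\\\label{e4}
\Gamma&=-8\big[u(\dot p-3p)+xp^2/B\big],\\\label{e5}
z&=2\lambda u(\dot\Gamma-6\Gamma),
\end{align}
where $h=u^2=1-xB$. These are, in order, the definition of $v$,
Eqs.\eqref{rr}, \eqref{tt} and \eqref{G}, and the relation
$\psi=2\alpha G$. For $\alpha=0$, we have $z=w=0$ and the solution
$(v_0=B_0,p_0,\Gamma_0)$ given by $(h_0,a_0)$. At $x=0$, it takes the
values $B_0=p_0=2$ and $\Gamma_0=48$.

By \eqref{hyp}, $u_0$, $B_0$ and $B_0+k_2=2ra_0h_0/x$ are positive on
the compact interval $[0,M/r_*]$. The Jacobian of
Eqs.\eqref{e1}-\eqref{e2} along this solution is
\begin{equation}
J=\frac{\partial(v,p)}{\partial(B,z)}
=4u_0p_0\Big(2+\frac{B_0}{B_0+k_2}\Big)>0,\qquad J(0)=24 .
\end{equation}
Hence $B$ and $z$ are smooth functions of $(x,v,p,xw)$ in a uniform
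neighborhood of it, and $z_p=1/J$ there at zeroth order.

We put $\sigma=\operatorname{sgn}\alpha$, $\epsilon=\sqrt{|\lambda|}$
and $y=\epsilon\Gamma$, so that $\dot\epsilon=-4\epsilon$ and
$w=\sigma y^2$. The vector $X=(v,p,y)$ satisfies
\begin{gather}\label{sys}
\dot X=\epsilon^{-1}\mathbf{A}(x,X)+\mathbf{C}(x,X),\\\nonumber
\mathbf{A}=\Big(0,-\frac{y}{8u},\frac{\sigma z}{2u}\Big),\qquad
\mathbf{C}=\Big(xF,\,3p-\frac{xp^2}{uB},\,2y\Big).
\end{gather}
The field $\mathbf{A}$ vanishes at $X_0=(v_0,p_0,0)$. For a variation
$\delta X$, we define $\zeta=S(x)\delta X$ by
\begin{equation}\label{S}
\zeta_0=\delta v,\qquad \zeta_1=\delta p+Jz_v\,\delta v,\qquad
\zeta_2=\tfrac12\sqrt J\,\delta y,
\end{equation}
with $z_v$ evaluated at $X_0$. In these variables,
$\epsilon^{-1}\partial_X\mathbf{A}(x,X_0)$ becomes $\Omega\Lambda$,
where
\begin{equation}\label{Om}
\Lambda\zeta=(0,-\zeta_2,\sigma\zeta_1),\qquad
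\Omega=\frac{1}{4u_0\sqrt J\,\epsilon}.
\end{equation}
The two fast modes oscillate for $\alpha>0$ and are exponential for
$\alpha<0$. A similar alternative is familiar from stars in quadratic
$f(\mathcal{R})$ gravity \cite{GG}, but here the rate $\Omega$ grows
like $r^4$.

\subsection{Existence}

We first solve Eqs.\eqref{e1}-\eqref{e5} by formal series
$v=\sum\lambda^iv_i(x)$, and likewise for the other unknowns. Suppose
that all coefficients of order less than $i$ are known. They determine
$w_i$ and, through Eq.\eqref{e5}, also $z_i$. Since $F=k_1$ when
$z=w=0$, the coefficient $F_i$ is then known. Equation \eqref{e3}
becomes $(8i+x\partial_x)v_i=-xF_i$, with the smooth solution
\[
v_i(x)=-x\int_0^1\eta^{8i}F_i(\eta x)\,d\eta .
\]
Equations \eqref{e1}, \eqref{e2} and \eqref{e4} now give $B_i$, $p_i$
and $\Gamma_i$ in turn. All coefficients are smooth on $[0,M/r_*]$. At
$x=0$, we find $z_1=-576$, $v_1=0$ and $B_1=-4608$.

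In Appendix \textbf{A}, we prove that a truncation of this series can
be corrected to an exact solution. More precisely, there is
$\epsilon_*>0$ such that Eqs.\eqref{tt}-\eqref{rr} have a smooth
solution $(h_\alpha,a_\alpha)$ on all of $r\geq r_0$ whenever
$0<\epsilon(r_0)\leq\epsilon_*$. For $\alpha<0$, it contains a free
constant. For fixed $r_0$ and $\alpha\to0$,
\begin{equation}\label{close}
h_\alpha-h_0=O(\alpha),\qquad a_\alpha-a_0=O(\alpha)
\qquad\text{in $C^4$ on bounded intervals}.
\end{equation}
The first-order change of $ra$ at large $r$ is
$x\lambda(B_1/2+4z_1)$. Normalizing $N\to1$, we obtain
\begin{equation}\label{exp}
h=h_{RN}+\frac{4608\,\alpha M^3}{r^9}+O(r^{-10}),\quad
N^2=h_{RN}+\frac{1024\,\alpha M^3}{r^9}+O(r^{-10}).
\end{equation}
The correction to $N^2$ agrees with the perturbative one in \cite{D}.

\subsection{Uniqueness}

We call a solution asymptotically flat with mass $M$ if
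\begin{equation}\label{af}
N\to1,\qquad r(1-h)\to2M,\qquad G=O(r^{-6}),\qquad G'=O(r^{-7}).
\end{equation}
The conditions on $G$ follow from the usual $1/r$ fall-off of the
metric with three derivatives. The solutions just constructed satisfy
\eqref{af}.

Any such electrovacuum solution has $y=O(\epsilon)$, $z=O(\epsilon^2)$
and $v\to2$. Integrating Eq.\eqref{e3} from infinity gives
$v-v_0=O(\epsilon^2)$, and then $p-p_0=O(\epsilon^2)$. Consider two
solutions with the same $M$ and $Q$. Recall that $B$ and $z$ depend on
$y$ only through $xy^2$, that $\partial_Xu=O(x)$, and that
$\epsilon=O(x)$. On the segment joining the two solutions, we therefore
have
\[
\epsilon^{-1}\big[\partial_X\mathbf{A}-\partial_X\mathbf{A}(x,X_0)\big]=O(x),
\qquad \partial_X\mathbf{C}=\operatorname{diag}(0,3,2)+O(x).
\]
Also $\dot S=O(x)$. Let $\zeta$ be their difference in the variables
\eqref{S}, and let $m(\ell)=\sup_{\ell'\geq\ell}|\zeta(\ell')|$, which
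tends to zero. The mean value theorem gives $\dot\zeta_0=O(xm)$. Hence
$\zeta_0=O(xm)$ and
\begin{equation}\label{diff}
\dot\zeta_1=-\Omega\zeta_2+3\zeta_1+O(xm),\qquad
\dot\zeta_2=\sigma\Omega\zeta_1+2\zeta_2+O(xm).
\end{equation}

For $\alpha>0$, the function $\varrho=(\zeta_1^2+\zeta_2^2)^{1/2}$
obeys $\dot\varrho\geq2\varrho-Cxm$ almost everywhere. We multiply by
$e^{-2\ell}$ and integrate to infinity, which gives $\varrho\leq Cxm$.
Thus $m=O(xm)$, so $m=0$ for large $r$.

For $\alpha<0$, the combinations $\zeta_\pm=(\zeta_1\mp\zeta_2)/\sqrt2$
obey $\dot\zeta_\pm=\pm\Omega\zeta_\pm+O(m)$. Since $\zeta_+$ is
bounded, integration from infinity gives $\zeta_+=O(\epsilon m)$.
Consequently, $m(\ell)\leq2\sup_{\ell'\geq\ell}|\zeta_-|$ for large
$\ell$. If this supremum is positive, it is attained at $\ell$ itself.
Indeed, at a later maximum we would have $\dot\zeta_-=0$, and hence
$|\zeta_-|\leq C\epsilon m\leq2C\epsilon|\zeta_-|$, which is
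impossible. It follows that $m\leq2|\zeta_-|$ and
$\dot\zeta_-=(-\Omega+O(1))\zeta_-$.

Unless the two solutions coincide, $\zeta_-$ therefore never vanishes
at large $r$, and $\zeta_2=(1+o(1))\zeta_-/\sqrt2$. Its decay follows
by integrating $\Omega=(1+o(1))/(8\sqrt6\,\epsilon)$. We have proved
the following result.

\begin{theorem}\label{t1}
For every $\alpha\neq0$, $M>0$ and $Q$, there is a static, spherically
symmetric, asymptotically flat electrovacuum solution for large $r$.
Every such solution has the expansion \eqref{exp}. If $\alpha>0$, it is
unique. If $\alpha<0$, there is a continuum of solutions. The
invariants $G$ of two distinct ones differ at every sufficiently large
radius, with
\[
\ln|\delta G|=-(1+o(1))\,\frac{r^4}{32M\sqrt{6|\alpha|}} .
\]
\end{theorem}

Thus, for $\alpha<0$, the value of $G$ at one large radius is the only
hair.

\section{Gravitational Decoupling and Smooth Matching}

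For $\alpha=0$ and any $\beta$, the field equations are linear in $h$
at fixed $N$. The superposition on which MGD rests is then exact, and
we use it only in this case. By a \emph{seed} we mean a solution with
$\alpha=0$ and $h>0$ which is smooth on a ball slightly larger than
$r\leq R$, including the center. Its quantities carry the subscript
$0$. We call it \emph{admissible} if
\begin{align}\label{v1}
&\Pi_{r0}(R)=0,\qquad \Pi_{r0}'(R)<0,\qquad a_0(R)>0,\\\label{v2}
&\frac{d\tilde\mu_0}{d(r^2)}<\frac{d\tilde P_{r0}}{d(r^2)}<0,\qquad
\frac{d\tilde\mu_0}{d(r^2)}<\frac{d\tilde P_{t0}}{d(r^2)}<0
\qquad\text{for }0\leq r\leq R,\\\label{v3}
&0\leq W_0<\tilde\mu_0,\qquad 0<\tilde P_{t0}<\tilde\mu_0
\qquad\text{near }r=R .
\end{align}
Its mass and charge are those of the RN metric that matches $h_0$ and
$s_0$ at $R$.

Equation \eqref{tt} contains $\psi''$, so $G$ cannot jump across a
surface that carries no layer. A seed with nonzero surface density
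generally has $G$ different from the RN value, so it cannot be attached
directly to an exterior satisfying \eqref{close} for small $\alpha$. We
therefore first give it a crust, and then switch on $\alpha$.

\subsection{The Crust}

For small $d>0$, let $\chi=1$ for $r\leq b-d$, $\chi=0$ for
$r\geq b+d$, and
\[
\chi=\Big[1+\exp\frac{\vartheta}{1-\vartheta^2}\Big]^{-1},\qquad
\vartheta=\frac{r-b}{d},
\]
in between. This function is smooth and non-increasing, and it
satisfies
\begin{equation}\label{chi}
\chi(1-\chi)\leq d\,|\chi'| .
\end{equation}
Since $\Pi_{r0}'<0$ near $R$, the intermediate value theorem provides
$b\in[R-d,R+d]$ with
$\int_{R-2d}^{R+2d}\chi\Pi_{r0}'\,dr=\int_{R-2d}^R\Pi_{r0}'\,dr$. We
put $R_d=b+d$ and define
\begin{equation}
(D_c,\mu_c,P_c,s_c')=\chi\,(D_0,\mu_0,P_0,s_0'),\qquad
\Pi_{rc}=-\int_r^\infty\chi\Pi_{r0}'\,dr ,
\end{equation}
with $s_c(0)=0$. Equations \eqref{tt}-\eqref{tov} with $\alpha=0$ and a
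regular center then determine $h_c$, $a_c$ and $\Pi_{tc}$. This model
equals the seed for $r\leq R-2d$ and is RN for $r\geq R_d$.

In the layer $R-2d\leq r\leq R_d$, the differences $s_c-s_0$,
$\Pi_{rc}-\Pi_{r0}$, $h_c-h_0$ and $a_c-a_0$ are $O(d)$. By the same
equations, their derivatives are $O(d+1-\chi)$. All constants in these
estimates are independent of $d$.

Let $\delta_r=\Pi_{rc}-\chi\Pi_{r0}$ and
$\delta_t=\Pi_{tc}-\chi\Pi_{t0}$. Since $\chi$ is non-increasing and
$\Pi_{r0}=O(d)$, we have $\delta_r=O(d\chi)$ and
$\delta_r'=-\chi'\Pi_{r0}=O(d|\chi'|)$. Equation \eqref{tov} gives
\[
\delta_t=\Big(1+\frac{ra_c}{2}\Big)\delta_r
+\frac{r\chi}{2}\Big[(D_0+\Pi_{r0})(a_c-a_0)
-\frac{s_0'(s_c-s_0)}{4\pi r^4}\Big].
\]
With \eqref{chi}, this yields $\delta_t'=O\big(d(\chi+|\chi'|)\big)$.

The physical variables are $\tilde\mu_c=\chi\tilde\mu_0$,
$\tilde P_{rc}=\Pi_{rc}+\chi W_0$ and
$\tilde P_{tc}=\chi\tilde P_{t0}+\delta_t$. In particular,
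\begin{equation}\label{slope}
-\tilde\mu_c'=\chi|\tilde\mu_0'|+|\chi'|\tilde\mu_0
\geq C^{-1}(\chi+|\chi'|).
\end{equation}
The squared sound speeds $c_{r,t}^2=d\tilde P_{r,t}/d\tilde\mu$ in the
layer are
\begin{equation}\label{speeds}
c_r^2=\frac{\chi|\tilde P_{r0}'|+|\chi'|W_0}
{\chi|\tilde\mu_0'|+|\chi'|\tilde\mu_0},\qquad
c_t^2=\frac{\chi|\tilde P_{t0}'|+|\chi'|\tilde P_{t0}}
{\chi|\tilde\mu_0'|+|\chi'|\tilde\mu_0}+O(d).
\end{equation}
By \eqref{v2} and \eqref{v3}, $0<c_r^2<1$ for $r<R_d$. For small $d$,
$c_t^2$ lies in a compact subinterval of $(0,1)$. We now fix such a
$d$.

\subsection{The Gauss-Bonnet Term}

At $r=R$, Eq.\eqref{rr} gives $1-h_0=2Ra_0h_0+s_0^2/R^2>0$. Hence, for
small $d$, we have $0<h_c<1$ and $a_c>0$ on $[R-3d,R_d]$. The
inequality $a_c(R_d)>0$ means $MR_d>Q^2$, so $M>0$ and both properties
persist for $r>R_d$. Section \textbf{3} therefore applies to the
sources $(D_c,\Pi_{rc},s_c)$ with $r_0=r_*=R-3d$. For small $|\alpha|$,
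it gives a solution $(h_\alpha,a_\alpha)$.

Let $\kappa(r)$ be a smooth function equal to $0$ for $r\leq R-3d$ and
to $1$ for $r\geq R-2d$. We set
\begin{equation}
h=h_c+\kappa(h_\alpha-h_c),\quad a=a_c+\kappa(a_\alpha-a_c),\quad
N=\exp\Big(-\int_r^\infty a\,dr\Big).
\end{equation}
We keep $s_c$, $\mu_c$ and $P_c$. We define $D,\Pi_r,\Pi_t$ by
Eqs.\eqref{tt}-\eqref{tov}, and then $\omega^i_k$ by
Eqs.\eqref{phys}-\eqref{eff}. All field equations now hold. The
physical variables differ from those of the crust model by exactly the
changes in $D,\Pi_r,\Pi_t$, which we estimate in two regions.

For $r\geq R-2d$, we have $D=D_c$ and $\Pi_r=\Pi_{rc}$ by construction,
while
\[
\Pi_t-\Pi_{tc}=\frac r2(D_c+\Pi_{rc})(a_\alpha-a_c).
\]
Thus all matter vanishes for $r\geq R_d$. In the layer, the derivative
of this expression is $O\big(\alpha(\chi+|\chi'|)\big)$ by
\eqref{close}. In view of \eqref{slope}, $c_t^2$ changes by $O(\alpha)$
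uniformly up to the surface, and $c_r^2$ does not change.

For $r\leq R-2d$, the changes are $O(\alpha)$ in $C^1$ as functions of
$r^2$. Away from the center, this follows from \eqref{close}. Near the
center, the metric is that of the seed. There $1-h$ and $ra$ are $r^2$
times smooth functions of $r^2$, so Eqs.\eqref{G}-\eqref{tov} show that
each change is $\alpha$ times a smooth function of $r^2$. The strict
inequalities \eqref{v2} are therefore preserved.

Hence $\tilde\mu$, $\tilde P_{r,t}$ and $\tilde\mu-\tilde P_{r,t}$
decrease strictly and vanish at $R_d$, so they are positive inside.
Finally, the equations are invariant when lengths and charges are
multiplied by a constant, densities and pressures by its inverse
square, and $\alpha$ by its sixth power. We arrive at the main result.

\begin{theorem}\label{t2}
Let an admissible seed of radius $R$ be given. For every sufficiently
small $d/R$, there is $\alpha_*>0$, the same for all rescaled copies of
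the seed, with the following property. For $0<|\alpha|<\alpha_*R^6$,
the full field equations have a smooth, static, horizonless,
asymptotically flat solution on $\mathbb{R}\times\mathbb{R}^3$ such
that:
\begin{enumerate}
\item For $r\leq R-3d$, the metric is that of the seed up to a constant
rescaling of time.
\item For $r\geq R_d$, it is an electrovacuum exterior of Theorem
\ref{t1}. The radius $R_d$, the mass and the charge differ from those
of the seed by $O(d)$.
\item For $r<R_d$, the density and both pressures decrease outwards,
and
\[
0<\tilde P_r<\tilde\mu,\quad 0<\tilde P_t<\tilde\mu,\quad
0<c_r^2<1,\quad 0<c_t^2<1 .
\]
\end{enumerate}
\end{theorem}

All fields are smooth across the surface, so every junction condition
holds. The electromagnetic stress satisfies the null, weak, strong and
dominant energy conditions, and by the third property so does the total
source. The cracking criterion $|c_t^2-c_r^2|<1$ used in \cite{SH},
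which goes back to Herrera \cite{H}, follows as well.

\section{Anisotropic Solutions}

We now construct seeds from the Krori-Barua potentials
$N^2=e^{\mathcal{B}r^2+\mathcal{C}}$ and $h=\tau=e^{-\mathcal{A}r^2}$,
with $\mathcal{A}>0$. We write
\begin{gather*}
Y=\mathcal{A}r^2,\qquad \nu=\mathcal{B}/\mathcal{A},\qquad q=\nu(1-\nu),\\
\phi=\frac{1-e^{-Y}}{Y},\qquad g=\frac{e^Y-1-Y}{Y^2}.
\end{gather*}
A hat on a density or pressure denotes multiplication by
$16\pi/\mathcal{A}$, and $E=2s^2/\mathcal{A}r^4$. For this $N$ and any
$h$, the equations with $\alpha=0$ are
\begin{gather}\nonumber
\hat D+E=\frac{2(1-h)}{Y}-4h_Y,\qquad
\hat\Pi_r-E=4\nu h-\frac{2(1-h)}{Y},\\\label{lin}
\hat\Pi_t+E=2(2\nu+\nu^2Y)h+2(1+\nu Y)h_Y .
\end{gather}
For $h=\tau$, isotropy fixes the charge and the fluid,
\begin{gather}\nonumber
E=\phi-e^{-Y}(1+qY)=Ye^{-Y}(g-q),\\\label{kb}
\hat D_s=\phi+e^{-Y}(5+qY),\qquad
\hat\Pi_s=e^{-Y}(4\nu-1-qY)-\phi .
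\end{gather}
Since $g>q$, the charge $s$ is $r^3$ times a smooth function of $r^2$.
The variables $\mu$ and $P$ follow by inverting Eq.\eqref{eff} with
$\xi=0$, which gives
\begin{equation}\label{beta}
\gamma(3\mu-P)=\frac{\gamma[(3+8\gamma)D_s-\Pi_s]}{(1+2\gamma)(1+4\gamma)},
\qquad
W=\frac{\gamma[D_s-(3+8\gamma)\Pi_s]}{(1+2\gamma)(1+4\gamma)} .
\end{equation}

We keep $s,\mu,P$ and deform $h=\tau+\xi h^\star$. Both deformations
below have the form $h=(1-j)\tau+jH$ with $j=|\xi|$. By linearity,
\begin{align}\nonumber
\hat D&=(1-j)\hat D_s-jE+2jD_H,\\\label{mix}
\hat\Pi_r&=(1-j)\hat\Pi_s+jE+2j\Pi_H,\qquad
\hat\Pi_t=\hat\Pi_r+2j(L-E).
\end{align}
Here $2D_H$, $2\Pi_H$ and $2(\Pi_H+L)$ are the three right sides of
\eqref{lin} for $h=H$.

\subsection{Solution I}

The pressure-like constraint of \cite{O,SH} gives
$h^\star=\tau-1/(1+2\nu Y)$. We take $\xi<0$, which will make the
anisotropy positive. Then $H=1/(1+2\nu Y)$ and
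\begin{equation}
D_H=\frac{2\nu(3+2\nu Y)}{(1+2\nu Y)^2},\qquad \Pi_H=0,\qquad
L=\frac{\nu^2Y(3+2\nu Y)}{(1+2\nu Y)^2}.
\end{equation}

\subsection{Solution II}

The density-like constraint gives $h^\star=1-\tau$. We take $\xi>0$.
Then $H=1$ and
\begin{equation}
D_H=0,\qquad \Pi_H=2\nu,\qquad L=\nu^2Y .
\end{equation}

\section{Physical Aspects}

We show that both seeds are admissible in the range
\begin{equation}\label{range}
\frac12<\nu\leq\frac35,\qquad 0<j\leq\frac1{15},\qquad
0\leq\beta\leq\frac14 .
\end{equation}
We work on $0\leq Y\leq1$, where $1/2\leq g<0.72$, and note that
$0.24\leq q<0.25$. For a function $k(Y)$, we define the slope
$\langle k\rangle=-e^Y dk/dY$. Since $\langle\phi\rangle=g$,
Eq.\eqref{kb} gives
\begin{align*}
\langle\hat D_s\rangle&=g+5-q(1-Y)\in[5.25,\,5.72],\\
\langle\hat\Pi_s\rangle&=4\nu-1+q(1-Y)-g\in[0.28,\,1.15],\\
\langle E\rangle&=g-1+q(1-Y)\in[-0.5,\,0].
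\end{align*}
The end-point values then show that $2.55<\hat D_s\leq6$,
$|\hat\Pi_s|\leq0.4$ and $0\leq E<0.18$.

In both solutions, $D_H$ is non-negative and non-increasing, $\Pi_H$ is
a constant not exceeding $1.2$, and $0<e^YL_Y\leq1.08$. For solution I,
the last bound follows from $L_Y=\nu^2(3-2\nu Y)/(1+2\nu Y)^3$ and
$e^Y\leq(1+Y)^3$. Equation \eqref{mix} now yields
\begin{equation}\label{bounds}
\langle\hat D\rangle\geq4.9,\quad
0.22\leq\langle\hat\Pi_r\rangle\leq1.15,\quad
0.11\leq\langle\hat\Pi_t\rangle\leq1.15 .
\end{equation}
It also gives $\hat D>2.3$ and $\hat\Pi_t\leq\hat\Pi_t(0)<0.6$.

The radial pressure $\hat\Pi_r$ is positive at the center. At $Y=1$, we
have $4\nu-1-q\leq1.16$, so
\[
e\,\hat\Pi_r\leq-0.558\,(1-j)+(0.48+2.4e)\,j<0 .
\]
Hence $\Pi_r$ has a simple zero at some $Y_R<1$, which defines $R$.
Since $a=\mathcal{B}r>0$, condition \eqref{v1} holds.

Next we consider the anisotropy. Comparing Taylor coefficients gives
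$g-q\leq(\frac12-q)e^Y$, so that
$E/Y\leq\frac12-q=\frac14+(\nu-\frac12)^2$. For solution II,
$L/Y=\nu^2$ exceeds this number. For solution I, the same is true
because
\[
\frac LY\geq\frac{\nu^2(3+2\nu)}{(1+2\nu)^2}
=\frac14+\frac{(2\nu-1)(4\nu^2+6\nu+1)}{4(1+2\nu)^2}
>\frac14+\frac{2\nu-1}{4}.
\]
Thus $\Pi_t>\Pi_r$ for $r>0$, and in particular $\Pi_t(R)>0$.

It remains to pass to the physical variables. We have $\gamma<1/200$
and $3+8\gamma\leq3(1+2\gamma)(1+4\gamma)$. In hatted units, the two
quantities in \eqref{beta} and their slopes are therefore less than
$20\gamma<0.1$ in modulus. Moreover, $W\geq0$ because
$\hat D_s>(3+8\gamma)|\hat\Pi_s|$. By \eqref{bounds}, the physical
density has slope above $4.8$, and both physical pressures have slopes
in $(0.01,1.25)$. This is \eqref{v2}. Near the surface, the hatted
density exceeds $2.2$ and the hatted tangential pressure lies in
$(0,0.7)$. This gives \eqref{v3}, and we obtain the final result.

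\begin{theorem}\label{t3}
Solutions I and II are admissible throughout the range \eqref{range}.
For all sufficiently small $|\alpha|/R^6\neq0$, each of them is the
core of a complete charged star with all the properties of Theorem
\ref{t2}.
\end{theorem}

These stars can be strongly relativistic. For solution II with
$\nu=3/5$ and $j=1/15$, Eq.\eqref{mix} gives $e^Y\hat\Pi_r>0.01$ at
$Y=0.9$. Hence $Y_R>0.9$ and
$2M/R>\frac{14}{15}(1-e^{-0.9})>0.55$. On the other hand, $Y_R$ and
$M/R$ tend to zero as $(\nu,j)\to(1/2,0)$. By continuity, the seeds
attain every compactness in $(0,0.27]$. This includes the value
$M/R\approx0.256$ of the star 4U 1820-30 considered in \cite{SH}.

\section{Conclusions}

Decoupled spheres in $f(G,T)=\alpha G^2+\beta T$ gravity have been
studied as interiors attached to a metric that does not solve the
theory. In this paper, we have constructed the true electrovacuum
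exterior and classified it under the fall-off \eqref{af}. Mass and
charge determine it for $\alpha>0$, and one further number is needed
for $\alpha<0$. We have then completed every admissible seed to a
smooth solution on the whole of space. This applies to the two
deformations of \cite{SH}, with $\xi<0$ in the first, on an explicit
parameter range containing $\beta=0.01$. Both resulting stars satisfy
the energy, causality and cracking conditions everywhere, whereas the
second solution of \cite{SH} failed the causality test for some
parameter values.

The results have three limitations. First, we have not computed
$\alpha_*$. A fixed coupling such as $\alpha=1$ is covered for all
sufficiently large copies of a seed, but we do not certify it for a
particular observed radius. Second, as is usual in gravitational
decoupling, the extra source is read off from the field equations, so
the equation of state is an outcome of the construction. Third, the
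sound-speed criteria concern the matter alone. They do not imply
stability of the gravitational modes, for which a ghost has been
reported in the uncharged exterior \cite{MTT,MT}, and we make no claim
of dynamical stability.

\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We prove the existence statement of section \textbf{3} by the classical
method of correcting a high-order formal solution through an integral
equation \cite{W}. Let $X^{(n)}$ be obtained by truncating the series
for $v,p,\Gamma$ after $\lambda^n$, and put $\epsilon_0=\epsilon(r_0)$.
The implicit functions $B$ and $z$ at $X^{(n)}$ differ from their own
truncated series by $O(\lambda^{n+1})$. Hence $X^{(n)}$ satisfies
Eq.\eqref{sys} up to an error $O(\epsilon^{2n+1})$, and the same bound
holds for each $\ell$-derivative of the error. For
$\zeta=S(X-X^{(n)})$, the system becomes
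\begin{equation}\label{A1}
\dot\zeta=\Omega\Lambda\zeta+\mathcal{N}(\ell,\zeta),\qquad
|\mathcal{N}(\ell,0)|\leq C_n\epsilon^{2n+1}.
\end{equation}

We have $X^{(n)}=X_0+\epsilon(0,0,\Gamma_0)+O(\epsilon^2)$. If
$|\zeta|\leq\epsilon$ and $\epsilon_0$ is small, depending on $n$, then
$|X-X_0|\leq C\epsilon$ with $C$ independent of $n$. The matrices
$\epsilon^{-1}[\partial_X\mathbf{A}-\partial_X\mathbf{A}(x,X_0)]$,
$\partial_X\mathbf{C}$ and $\dot SS^{-1}$ are then bounded
independently of $n$. Thus $|\partial_\zeta\mathcal{N}|\leq K$, where
$K$ depends on neither $n$ nor $r_0$. We fix $n\geq\max(3,K)$ and work
with continuous functions in the unit ball of the norm
$\|\zeta\|=\sup_{\ell\geq0}\epsilon^{-2n}|\zeta|$.

For $\alpha>0$, the matrix $\Lambda$ is antisymmetric, so the kernel in
\begin{equation}\label{A2}
\zeta(\ell)=-\int_\ell^\infty
\exp\Big(-\Lambda\int_\ell^{\ell'}\Omega\Big)
\mathcal{N}(\ell',\zeta(\ell'))\,d\ell'
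\end{equation}
is orthogonal. Since
$\int_\ell^\infty\epsilon^{2n}d\ell'=\epsilon^{2n}/8n$, this integral
operator has norm at most $1/8n$.

For $\alpha<0$, we use \eqref{A2} for the components $\zeta_0$ and
$\zeta_+$, whose kernels are at most one. For $\zeta_-$, we use
\begin{equation}\label{A3}
\zeta_-(\ell)=c_0\,e^{-\int_0^\ell\Omega}
+\int_0^\ell e^{-\int_{\ell'}^\ell\Omega}\,
\mathcal{N}_-(\ell',\zeta(\ell'))\,d\ell',\qquad
|c_0|\leq\tfrac12\epsilon_0^{2n}.
\end{equation}
For small $\epsilon_0$, we have $\Omega\geq16n$. The first term then
has norm at most $1/2$, and the integral operator has norm at most
$1/8n$.

In both cases, the right side is a map with Lipschitz constant at most
$K/4n\leq1/4$. It sends zero to an element of norm at most
$1/2+C_n\epsilon_0/4n\leq3/4$. It is therefore a contraction of the
unit ball, and its fixed point is a smooth solution of Eq.\eqref{A1}.
Different values of $c_0$ give solutions that differ on every
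half-line, by uniqueness for ordinary differential equations. The
estimate $\zeta=O(\epsilon^{2n})$ gives $\Gamma=O(1)$ and
$z=O(\epsilon^2)$, and hence \eqref{af}. It also justifies the
expansion \eqref{exp}.

Finally, Eq.\eqref{A1} has the form
$\dot\zeta=\epsilon^{-1}\mathcal{M}(\ell,\zeta)\zeta+\mathcal{N}(\ell,0)$,
where $\mathcal{M}$ and its derivatives are bounded uniformly in
$\epsilon_0$. Repeated differentiation shows that the $i$th derivative
of $\zeta$ is $O(\epsilon_0^{2n-i})$ on bounded intervals, for
$i\leq4$. Since $n\geq3$, the functions $v-v_0$, $p-p_0$ and $y^2$ are
$O(\epsilon_0^2)=O(\alpha)$ in $C^4$. The quantities $h=1-xB$ and
$a=xp/(rBu)$ are smooth functions of $(x,v,p,y^2)$, which proves
\eqref{close}.

\subsection*{Data Availability Statement}

No data were generated or analyzed in this work.

\end{document}
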